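# THE EXACT RANGE OF THE TWO-DIMENSIONAL LOTKA–VOLTERRA INVARIANCE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

We determine all parameter sequences for which the renormalized planar Lotka–Volterra model converges to super-Brownian motion from every convergent sequence of initial states. The parameters may differ from those of the voter model by $o((\log N)^4/(N\log\log N))$, and by no more. For initial states which are not too concentrated the range extends to $o((\log N)^4/N)$, and here $o$ cannot be replaced by $O$.

**1. Introduction.** The spatial Lotka–Volterra model of Neuhauser and Pacala [10] describes two species competing for the sites of $\mathbb Z^d$. When its two parameters are close to one it is a perturbation of the voter model, and a rare species, suitably rescaled, behaves like super-Brownian motion. This was proved by Cox, Durrett and Perkins [1] for the voter model itself. Cox and Perkins proved it for the Lotka–Volterra model, in [4] for $d\ge3$ and in [5] for $d=2$. Our goal is to find out exactly how close to one the parameters must be when $d=2$.

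Let $p$ be a symmetric irreducible kernel on $\mathbb Z^2$ with $p(0)=0$ and covariance $\sigma^2I$. No higher moments are assumed. For $\xi\in\{0,1\}^{\mathbb Z^2}$ put $f_i(x,\xi)=\sum_yp(y-x)1\{\xi(y)=i\}$. In the Lotka–Volterra process $\xi_t$ with parameters $\alpha_0,\alpha_1\ge0$, a site changes
$$0\to1\text{ at rate }f_1+(\alpha_0-1)f_1^2,\qquad 1\to0\text{ at rate }f_0+(\alpha_1-1)f_0^2.$$
Let $N\to\infty$ along a sequence of real numbers, let $\alpha=\alpha^N$, and let $P_N$ be the law of
$$X^N_t=\frac{\log N}{N}\sum_x\xi_{Nt}(x)\delta_{x/\sqrt N}$$
on $D([0,\infty),\mathcal M_f)$, where $\mathcal M_f$ is the space of finite measures on $\mathbb R^2$. The initial states are deterministic, and we assume that
$$\text{each has finitely many 1's, and }X_0^N\to X_0\text{ in }\mathcal M_f.\tag{1.1}$$
Super-Brownian motion with law $P_{X_0}^{\gamma,\theta,\sigma^2}$ is the continuous process for which $X_t(\phi)-X_0(\phi)-\int_0^tX_s(\frac{\sigma^2}2\Delta\phi+\theta\phi)ds$ is a martingale with square function $\gamma\int_0^tX_s(\phi^2)ds$, for all smooth $\phi$ with bounded derivatives (see [11]).

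Let $B^0,B^1,B^2$ be coalescing rate one walks with kernel $p$, started at $0,e,e'$, where $e,e'$ are independent with law $p$. Define
$$q_1(t)=P(B^0_t\ne B^1_t),\quad q_2(t)=P(B^0_t\ne B^1_t=B^2_t),\quad q_3(t)=P(B^0_t,B^1_t,B^2_t\text{ are distinct}).$$
There are constants $\gamma^*,\gamma_3\in(0,\infty)$ such that
$$q_1(t)\sim\frac{2\pi\sigma^2}{\log t},\qquad q_2(t)\sim\frac{\gamma^*}{\log t},\qquad q_3(t)\sim\frac{\gamma_3}{(\log t)^3}.\tag{1.2}$$
For the first two statements see Propositions 2.1 and 2.2 of [5]. The third goes back to Proposition 1.3 of Cox, Merle and Perkins [3], and is proved under our assumptions in Section 2. Theorem 1.2 of [5] is the following.

**Theorem 1.1.** *If $N(\alpha_i^N-1)/\log N\to\vartheta_i\in\mathbb R$ for $i=0,1$ and (1.1) holds, then $P_N\Rightarrow P_{X_0}^{4\pi\sigma^2,\theta,\sigma^2}$ with $\theta=\gamma^*(\vartheta_0-\vartheta_1)$.*

Theorem 1.5 of [3] gives convergence for $\alpha_i^N=1-(\log N)^3/N+\beta_i^N\log N/N$ with $\beta_i^N$ convergent. Cox and Perkins [6] extended this to a class of finite range voter model perturbations of size $(\log N)^3/N$. To our knowledge no larger planar perturbations have been treated. To state our results, put
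$$\theta_N=N\big[(\alpha_0^N-\alpha_1^N)q_2(N)-(\alpha_1^N-1)q_3(N)\big],\qquad g_N=\frac{N(\alpha_1^N-1)}{(\log N)^4}.$$

**Theorem 1.2.** *Let $\alpha^N$ be any sequence in $[0,\infty)^2$.*

(a) *If $\theta_N\to\theta\in\mathbb R$ and $g_N\log\log N\to0$, then $P_N\Rightarrow P_{X_0}^{4\pi\sigma^2,\theta,\sigma^2}$ whenever (1.1) holds.*

(b) *If $\{P_N\}$ is tight whenever (1.1) holds, then $\theta_N$ is bounded and $g_N\log\log N\to0$.*

*Hence $P_N$ converges for all initial states satisfying (1.1) if and only if $\theta_N$ has a finite limit and $g_N\log\log N\to0$.*

The last assertion follows by applying (a) along subsequences. Part (a) contains Theorem 1.1 and the parameter range of [3]. Beyond that range the two terms in $\theta_N$ diverge separately, which is why we do not replace $q_2,q_3$ by their asymptotic forms.

The factor $\log\log N$ is forced by concentrated initial states. Call a sequence satisfying (1.1) *regular* if, for some $\eta_0>0$ and $C$, every disc of radius $r\ge N^{-1/2}$ has $X_0^N$-mass at most $Cr^{\eta_0}$.

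**Theorem 1.3.** *Assume $\theta_N\to\theta\in\mathbb R$ and $g_N\to g\in\mathbb R$.*

(a) *If $g=0$, then $P_N\Rightarrow P_{X_0}^{4\pi\sigma^2,\theta,\sigma^2}$ for every regular sequence of initial states.*

(b) *If $g\ne0$, there are no $\gamma',\theta'$ such that $P_N\Rightarrow P_{X_0}^{\gamma',\theta',\sigma^2}$ for every regular sequence.*

We do not identify a limit when $g\neq0$, and Theorem 1.3 does not treat unbounded $\theta_N$ or $g_N$. We also do not address the survival results of [3, 5].

Here is the idea. Average $X^N$ over a distance which is a negative power of $\log N$. The resulting density $\rho$ has drift close to $a\rho+2\gamma_3g_N\rho^2$ for a constant $a$; compare the reaction function of [2] for $d\geq3$. The space–time integral of $\rho^2$ is at most of order $\log\log N$, and from an atom this order is reached at once. This gives Theorem 1.2. From a regular state the divergent part of $\rho^2$ is linear in $\rho$, and it cancels against $a-\theta_N$.

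The comparison with the voter model over short times comes from [4, 5], and the role of three noncolliding walks from [3]. Our averaging device is Kurtz's [9]. The renormalization of $\rho^2$ is akin to that of self-intersection local time [12], and we control it with the splitting of Da Prato and Debussche [7].

Section 2 contains the random walk estimates and Section 3 sets up notation. In Section 4 we state two key bounds and deduce Theorem 1.2(a). The bounds are proved in Section 5, Theorem 1.2(b) in Section 6, and Theorem 1.3 in Sections 7 and 8.

**2. Noncollision probabilities.** In this section $p_t$ is the transition function of the unscaled walk. By Lemma 7.3 of [5],
$$p_t(x)\le C\min(t^{-1},|x|^{-2}),\qquad p_t(0)\sim(2\pi\sigma^2t)^{-1}.\tag{2.1}$$
We also have
$$\sum_x|p_t(x+z)-p_t(x)|\le C|z|t^{-1/2}.\tag{2.2}$$
For fixed $z$ with $p(z)>0$ this holds because the number of jumps equal to $z$ is Poisson. Irreducibility and the triangle inequality give the general case.

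Let $E_t^k$ be the event defining $q_k(t)$. Let $\mu_t^k$ be the law, restricted to $E_t^k$, of $(B_t^0,B_t^1)$ if $k=1,2$, and of all three positions if $k=3$. Write $p_t^\otimes$ for the product of two or three copies of $p_t$, and $\|\cdot\|$ for total variation. Let $m(s,t)$ be the probability that two independent walks from $0$ meet during $[s,t]$. Put $\varpi(s,t)=\log(2t/s)/\log t$, $n_1=n_2=1$ and $n_3=3$.

**Proposition 2.1.** *For $k=1,2,3$ and large $s\le t$:*

(a) $\|\mu_t^k-\mu_s^k*p_{t-s}^\otimes\|\le Cq_k(s)\varpi(s,t)$*, and so $|q_k(s)-q_k(t)|$ has the same bound.*

(b) $\|\mu^k_t-q_k(t)p_t^\otimes\|\le Cq_k(t)\log\log t/\log t$.

(c) *If $t\le se^{3\sqrt{\log s}}$, then $q_k(s)-q_k(t)=q_k(s)[n_km(s,t)+O(1/\log s)]$.*

*Moreover, the third statement in (1.2) holds.*

**Lemma 2.2.** *Start three independent walks anywhere, and let $A_{ij}$ be the event that walks $i$ and $j$ meet during $[s,t]$, where $2\le s\le t$. Then $P(A_{12})\le C\varpi(s,t)$ and $P(A_{12}\cap A_{13})\le C\varpi(s,t)^2$.*

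*Proof.* In the $t$ time units after a meeting, a pair spends expected time at least $c\log t$ together. Its expected time together in $[s,2t]$ is at most $C\log(2t/s)$. This gives the first bound. For the second, suppose by symmetry that 1 and 2 meet first. Given the paths of 1 and 2, walks 1 and 3 are together at time $r$ with probability at most $C/r$. The same argument now gives the bound $CP(A_{12})\varpi(s,t)$. □

*Proof of Proposition 2.1.* We first show that
$$q_3(t)\ge c(\log t)^{-C},\qquad q_3(t/2)\le Cq_3(t).\tag{2.3}$$
For any starting law, let $x_n$ be the probability that three walks have not met by time $2^n$. The Markov property at time $2^{n-1}$ and Lemma 2.2 give $x_n-x_{n+1}\le C_0x_{n-1}/n$. So if $x_n\ge x_{n-1}/2$ for one $n\ge4C_0$, then $x_{j+1}\ge(1-2C_0/j)x_j\ge x_j/2$ for all $j\ge n$.

This hypothesis holds if the walks start far enough apart. Our walks reach such a position without meeting with positive probability, which gives the first bound in (2.3). That bound forces $q_3(2^n)\ge q_3(2^{n-1})/2$ infinitely often, and the second follows.

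(a) The left side is at most $P(E_s^k\triangle E_t^k)$. For $k=1,3$ this is at most $Cq_k(s/2)\varpi(s,t)$, by the Markov property at $s/2$ and Lemma 2.2. For $k=2$, use $E_s^2\triangle E_t^2\subset(E_s^1\setminus E_t^1)\cup(E_s^3\setminus E_t^3)$ and $q_3\le q_1\le Cq_2$.

(b) Take $s=t(\log t)^{-j}$. By (2.2), $\|\mu_s^k*p_{t-s}^\otimes-q_k(s)p_t^\otimes\|\le C\sqrt{s/t}$. By (2.3) this is at most $q_k(t)/\log t$ if $j$ is a large constant. Now apply (a).

(c) Let $\chi(y)$ be the probability that some pair among two (or, if $k=3$, three) independent walks, started from $y$ at time $s/2$, meets during $[s,t]$. Then
$$P(E_s^k\setminus E_t^k)=\mu^k_{s/2}(\chi)+O\big(P(E^k_{s/2}\triangle E_s^k)\big),$$
and the error is $O(q_k(s)/\log s)$. Since $\chi\le C(\log s)^{-1/2}$, part (b) lets us replace $\mu_{s/2}^k$ by $q_k(s)p_{s/2}^\otimes$ with no larger error. Inclusion–exclusion and Lemma 2.2 give $p^\otimes_{s/2}(\chi)=n_km(s,t)+O(1/\log s)$. This proves (c) for $k=1,3$.

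Along $t_n=e^{n^2}$ we have $m(t_n,t_{n+1})=O(1/n)$, so the increments of $\log(q_3/q_1^3)$ are $O(n^{-2})$. Thus $q_3/q_1^3$ has a positive finite limit along $t_n$, and monotonicity gives (1.2). Finally, $P(E_t^2\setminus E_s^2)\le q_3(s)=O(q_2(s)/\log s)$, which gives (c) for $k=2$. □

The last meeting decomposition $m(s,t)=p_{2t}(0)+\int_s^t2p_{2r}(0)q_1(t-r)dr$, split at $r=t/2$, shows that in the range of (c),
$$m(s,t)=2q_1(t)\int_s^tp_{2r}(0)dr+O(1/\log t).\tag{2.4}$$

**3. Semimartingale decompositions.** We assume $\alpha^N\to(1,1)$. This follows from the hypotheses of Theorems 1.2(a) and 1.3, and Section 6 begins by deriving it for Theorem 1.2(b). Dropping $N$ from the notation, put
$$\varepsilon_i=\alpha_i-1,\qquad L=\log N,\qquad\lambda=1+N|\varepsilon_0|+N|\varepsilon_1|,\qquad\ell=\log(N/\lambda),$$
$$h=\lambda^{-1}\ell^{-30},\qquad h'=\lambda^{-1}\ell^{-100}.$$
Then $\ell\to\infty$ and $\log(Nh)\sim\log(Nh')\sim\ell$.

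Give $S_N=\mathbb Z^2/\sqrt N$ the measure $dx$ with mass $1/N$ per site. Write $\|\cdot\|_j$ for the $L^j$ norms and $(f,\phi)=\int f\phi\,dx$. We identify $X_t$ with its density $L\xi_{Nt}(\sqrt N\,\cdot)$, and write $|X|$ for total mass, so that $\|X\|_2^2=L|X|$. From now on $\mathcal A$, $P_t$ and $p_t$ are the generator, semigroup and density of the rescaled walk. The bounds (2.1) and (2.2) keep their form, with an integral in place of the sum.

As in Proposition 3.1 of [5],
$$dX_t=(\mathcal AX_t+d(X_t))dt+dM_t,\qquad\langle M(\phi)\rangle_t=\int_0^t(c(X_s),\phi^2)ds.\tag{3.1}$$
Here $d(X)=NL[\varepsilon_0(1-\xi)f_1^2-\varepsilon_1\xi f_0^2]$, and $c(X)$ is $L^2$ times the unscaled flip rate. The jumps of $M(\phi)$ are at most $\|\phi\|_\infty L/N$. For $j=1,2$,
$$\|d(X)\|_j\le2\lambda\|X\|_j,\qquad\|c(X)\|_j\le CL\|X\|_j,\qquad E_X|X_s|\le e^{2\lambda s}|X|.\tag{3.2}$$
Define
$$a=N[(\varepsilon_0-\varepsilon_1)q_2(Nh)-\varepsilon_1q_3(Nh)],\qquad b=N(\varepsilon_0+\varepsilon_1)q_3(Nh),$$
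$$\Lambda=1+|a|+|b|,\qquad\beta=2Lq_1(Nh'),\qquad G=\int_h^1p_{2r}(0)dr.$$
By (1.2), $\Lambda\asymp1+N|\varepsilon_0-\varepsilon_1|/\ell+N|\varepsilon_1|/\ell^3$, so $c\Lambda\le\lambda\le C\Lambda\ell^3$. We say that we are in the *logarithmic regime* if $\Lambda=O(L)$.

**Lemma 3.1.** *We are in the logarithmic regime if and only if $|\theta_N|/L+|g_N|$ is bounded. In that case $\lambda=O(L^4)$, $\ell\sim L$, $\beta\to4\pi\sigma^2$, $\Lambda\asymp1+|\theta_N|+L|g_N|$, and*
$$a-\theta_N=\frac{a-b}{L}\beta G+O(\Lambda/L)=O(\Lambda\log L/L).\tag{3.3}$$

*Proof.* By (1.2), $1+|\theta_N|+L|g_N|\asymp1+N|\varepsilon_0-\varepsilon_1|/L+N|\varepsilon_1|/L^3$. Either condition therefore gives $\lambda=O(L^4)$, and everything but (3.3) follows. By Proposition 2.1(c),
$$a-\theta_N=N[(\varepsilon_0-\varepsilon_1)q_2(Nh)-3\varepsilon_1q_3(Nh)]\,m(Nh,N)+O(\Lambda/L).$$
The coefficient of $m(Nh,N)$ is $a-b+O(\Lambda/L^2)$. By (2.4), $m(Nh,N)=\beta G/L+O(1/L)$. Finally, $G=O(\log L)$. □

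NOTE. Estimates are asserted for large $N$. We write $U\preceq A$ if $E|U|^n\le C_nA^n$ for every $n$. Constants may depend on $p$, on a bound for the time horizon, and in the logarithmic regime on a bound for $\Lambda/L$. They do not depend on the mass bound $K$ introduced below, although the meaning of "large $N$" may.

**4. Convergence to super-Brownian motion.** We state two key bounds, proved in Section 5, and deduce Theorem 1.2(a) from them. Put
$$\bar d(X)=E_Xd(X_h),\qquad\bar c(X)=E_Xc(X_{h'}),\qquad\rho=P_hX,\qquad u=\rho/L\in[0,1].$$

**Proposition 4.1.** (a) *There is a signed measure $\omega$, not depending on $X$, with total mass $0$ and $\int|y||\omega|(dy)\le C\lambda\sqrt h$, such that $D(X)=\bar d(X)-\omega*X$ satisfies $\|D(X)\|_2\le C\Lambda\|X\|_2$ and*
$$D(X)=\rho(1-u)(a+bu)+\mathcal E(X),\qquad\|\mathcal E(X)\|_1\le C\frac\Lambda\ell\Big(|X|+\frac{\log^2\ell}L\|\rho\|_2^2\Big).$$

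(b) $\|\bar c(X)\|_1\le C(L/\ell)|X|$. *In the logarithmic regime, for $r\ge h$,*
$$\big\|\bar c(X)-\beta P_{h'}X\,(1-P_{h'}X/L)\big\|_1\le C|X|\frac{\log L}L,\qquad\|P_r\bar c(X)\|_2\le C(\|P_rX\|_2+|X|).$$

Fix $K\ge1$ with $|X_0|<K$, and a bounded horizon $T\ge h$ which may depend on $N$. Let $\tau_K=\inf\{t:|X_t|\ge K\}$, and let $\tau\le T\wedge\tau_K$ be a stopping time. For $t\le T$ put $D_t=1\{t<\tau\}D(X_t)$ and
$$\mathcal R_t=\int_0^{t\wedge\tau}(d-\bar d)(X_s)ds,\qquad\mathcal C_t=\int_0^{t\wedge\tau}(c-\bar c)(X_s)ds,$$
$$Z_t=\int_0^{t\wedge\tau}P_{t-s}dM_s,\qquad V_t=\int_0^tP_{t-s}D_sds,\qquad R_t=\int_0^tP_{t-s}d\mathcal R_s+\int_0^{t\wedge\tau}P_{t-s}(\omega*X_s)ds.$$
By (3.1), for $t\le\tau$,
$$X_t=P_tX_0+Z_t+V_t+R_t,\tag{4.1}$$
$$|X_t|=|X_0|+\int_0^t(D_s,1)ds+M_t(1)+(\mathcal R_t,1).\tag{4.2}$$

**Proposition 4.2.** (a) $\sup_t|(\mathcal R_t,1)|\preceq K\lambda\sqrt{hT}$*, and*
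$$\sup_t\|\mathcal R_t\|_2+\sup_{t,\,r\ge h'}\|P_rR_t\|_2\preceq\sqrt{KL}\,\lambda\sqrt{hT}\log(2+T/h').$$

(b) $\sup_t(|(\mathcal C_t,1)|+\|\mathcal C_t\|_2)\preceq KL^{3/2}\sqrt{h'T}$.

(c) $E[1\{s<\tau\}\|c(X_s)\|_1]\le CK(L/\ell+L1\{s<h'\})$.

In the logarithmic regime $\lambda\sqrt h\le CL^{-13}$ and $h\ge cL^{-34}$. The bounds in (a) are then at most $L^{-12}$, the bound in (b) is at most $hL^{-14}$, and $Lh'\le h$. Also, Proposition 4.1 gives
$$\|D_t-a\rho_t\|_1\le C(\Lambda/L)(K+\|\rho_t\|_2^2),\qquad t<\tau.\tag{4.3}$$
In any regime,
$$E\|P_rZ_t\|_2^2=E\int_0^{t\wedge\tau}p_{2(r+t-s)}(0)\|c(X_s)\|_1ds.\tag{4.4}$$
Write $\|\cdot\|_{2,\tau}$ for the norm of $L^2([0,\tau]\times S_N)$.

**Lemma 4.3.** *In the logarithmic regime, for $r\in\{h,h'\}$, the variable $W=\|P_r(Z+R)\|_{2,\tau}$ satisfies $EW^2\le CKT\log L$. For any function $F_s(x)$,*
$$\Big\|\int_0^tP_{r+t-s}F_sds\Big\|_{2,\tau}\le C\sqrt{\log L}\int_0^\tau\|F_s\|_1ds.\tag{4.5}$$

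*Proof.* The first claim follows from (4.4) and Proposition 4.2(a),(c). The second follows from Minkowski's inequality and $\|P_tF\|_2^2\le C\|F\|_1^2/t$. □

Let $\mathcal D=C_c^\infty(\mathbb R^2)+\mathbb R$. The next criterion serves for both convergence theorems.

**Proposition 4.4.** *Assume (1.1), $\Lambda=O(L)$ and $\theta_N\to\theta$. Suppose that for each fixed $T$ and all large $K$ one can choose $\tau$ so that $P(\tau<T\wedge\tau_K)\to0$ and, in probability,*
$$\int_0^\tau|(D_s-\theta_N\rho_s,\phi)|ds\to0\ \ (\phi\in\mathcal D),\qquad L^{-1}\|P_{h'}X\|_{2,\tau}^2\to0.$$
*Then $P_N\Rightarrow P_{X_0}^{4\pi\sigma^2,\theta,\sigma^2}$.*

*Proof.* Let $\phi\in\mathcal D$. Then $\mathcal A\phi\to\frac{\sigma^2}2\Delta\phi$ and $P_h\phi,P_{h'}\phi\to\phi$ uniformly, and $|(\omega*X,\phi)|\le C_\phi\lambda\sqrt h|X|$. So (3.1) and Propositions 4.1 and 4.2 give, uniformly in $t\le\tau$,
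$$X_t(\phi)=X_0(\phi)+\int_0^tX_s\Big(\frac{\sigma^2}2\Delta\phi+\theta\phi\Big)ds+M_t(\phi)+o_P(1),$$
$$\langle M(\phi)\rangle_t=4\pi\sigma^2\int_0^tX_s(\phi^2)ds+o_P(1).$$
By Proposition 4.2(c), $E\sup_{t\le\tau}M_t(1)^2\le CK$. Gronwall's lemma with $\phi=1$ then gives $\limsup_NP(\tau<T)=O(1/K)$. Hence both displays hold uniformly on $[0,T]$, and $\sup_{t\le T}|X_t|$ is tight.

The jumps of $M(\phi)$ tend to zero uniformly. Therefore $\langle M(\phi)\rangle$, $M(\phi)$ and $X(\phi)$ are $C$-tight, and the martingale properties pass to the limit ([8], Chapters VI and IX). Since $\mathcal D$ is dense in the continuous functions on $\mathbb R^2\cup\{\infty\}$, $X$ is $C$-tight with values in the measures on this compact space ([11], Theorem II.4.1). Every limit point solves the super-Brownian martingale problem there, with $\infty$ a trap. Its solution is unique and does not charge $\infty$, so convergence holds in $D([0,\infty),\mathcal M_f)$. □

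**Lemma 4.5.** *Suppose $\Lambda\log L/L\to0$ and $|a|T$ is bounded. Let $\tau$ be the minimum of $T\wedge\tau_K$ and the time at which $(\Lambda/L)\int_0^t\|\rho_s\|_2^2ds$ reaches $1$. Then $P(\tau<T\wedge\tau_K)\to0$, $\|P_{h'}X\|_{2,\tau}^2=O_P(\log L)$, and $\int_0^\tau\|D_s-a\rho_s\|_1ds\to0$ in probability.*

*Proof.* By (4.3), $\int_0^\tau\|D_s\|_1ds$ is bounded. For $r\in\{h,h'\}$ we have $\int_0^T\|P_{r+t}X_0\|_2^2dt\le CK^2\log L$. So (4.1) and Lemma 4.3 give $\|P_rX\|_{2,\tau}^2=O_P(\log L)$. In particular $(\Lambda/L)\|\rho\|_{2,\tau}^2\to0$ in probability. This and (4.3) give the remaining claims. □

*Proof of Theorem 1.2(a).* By Lemma 3.1, $\Lambda\log L/L\to0$ and $a-\theta_N\to0$. Lemma 4.5 now verifies the hypotheses of Proposition 4.4. □

**5. Proofs of Propositions 4.1 and 4.2.**

*Proof of Proposition 4.1.* Couple $X$ with the rescaled voter model $\hat X$, from the same initial state, by the basic coupling. The voter rates give the number of discrepancies a nonpositive drift. The perturbation creates discrepancies at rate at most $2\lambda$ times the number of 1's. Hence
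$$E\|X_s-\hat X_s\|_1\le C\lambda s|X|,\qquad s\le h.\tag{5.1}$$

(a) The map $d$ is $C\lambda$-Lipschitz in $L^1$. Replacing $X_h$ by $\hat X_h$ therefore changes $\bar d$ by a function with $L^1$ norm at most $C\lambda\ell^{-30}|X|$ and supremum at most $C\lambda L$. Its $L^2$ norm is at most $C\lambda\ell^{-15}\|X\|_2$. Since $\lambda\le C\Lambda\ell^3$, it can be included in $\mathcal E$.

Write $\mu^k$ and $q_k$ for their values at time $Nh$, with space rescaled, and let $\xi_i$ be the initial type at $x+y_i$. Voter model duality gives
$$\frac{Ed(\hat X_h)(x)}{NL}=\int[\varepsilon_0\xi_1-\varepsilon_1\xi_0-(\varepsilon_0-\varepsilon_1)\xi_0\xi_1]\,d\mu^2+\int[\varepsilon_0(1-\xi_0)\xi_1\xi_2-\varepsilon_1\xi_0(1-\xi_1)(1-\xi_2)]\,d\mu^3.$$
If each $\mu^k$ is replaced by $q_kp_h^\otimes$, then $Ed(\hat X_h)$ becomes $\rho(1-u)(a+bu)$. Expand the error of this replacement in monomials.

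The monomials of degree one give $\omega*X$, where $\omega$ is a combination of marginals of $\mu^k-q_kp_h^\otimes$ with coefficients at most $\lambda$. This $\omega$ has the stated properties.

Each remaining term is a monomial $L\prod\xi_i$ of degree at least two, integrated against $\mu^k-q_kp_h^\otimes$, with a coefficient at most $C\Lambda/q_k$. Such a term has $L^2$ norm at most $C\Lambda\|X\|_2$, which proves the bound on $\|D(X)\|_2$. By Proposition 2.1(a),(b),
$$\mu^k-q_kp_h^\otimes=\zeta+\zeta'*p_{h/2}^\otimes,\qquad\|\zeta\|\le Cq_k/\ell,\qquad\|\zeta'\|\le Cq_k\log\ell/\ell.$$
The contribution of $\zeta$ has $L^1$ norm at most $C\Lambda|X|/\ell$. By Cauchy–Schwarz, any translate of $p_{h/2}^\otimes$ turns the monomial into a function with $L^1$ norm at most
$$L^{-1}\|P_{h/2}X\|_2^2=L^{-1}(X,\rho)\le(|X|\,\|\rho\|_2^2/L)^{1/2}.$$
Multiplying by $C\Lambda\log\ell/\ell$ and using $2xy\le x^2+y^2$ gives the bound on $\mathcal E$.

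(b) By (5.1) and duality, up to an error with $L^1$ norm at most $CL\lambda h'|X|$,
$$\bar c(X)=L^2\int(\xi_0+\xi_1-2\xi_0\xi_1)\,d\mu^1,$$
with $\mu^1$ now taken at time $Nh'$. The right side is nonnegative and is dominated by the convolution of $X$ with a measure of mass $\beta\le CL/\ell$. This gives the first bound. It also gives the third, because $L\lambda h'h^{-1/2}\le1$ in the logarithmic regime. The second follows from Proposition 2.1(b). □

*Proof of Proposition 4.2.* Let $f$ take values in a Hilbert space, with $\|f(X)\|\le A(1+|X|/K)$. Put $\bar f(X)=E_Xf(X_h)$ and $\chi(X)=\int_0^hE_Xf(X_s)ds$. The Markov property shows that
$$\chi(X_t)+\int_0^t(f-\bar f)(X_s)ds$$
is a martingale. Stop it at $\tau$. By (3.2), $\|\chi(X_{t\wedge\tau})\|\le CAh$, and the martingale changes by at most $CAh$ over any interval of length $h$. Burkholder's inequality along multiples of $h$ gives
$$\sup_t\Big\|\int_0^{t\wedge\tau}(f-\bar f)(X_s)ds\Big\|\preceq A\sqrt{hT}.$$
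The same holds with $h'$ in place of $h$. With (3.2), this proves (b) and the bounds on $\mathcal R$.

Integrate the first term of $P_rR_t$ by parts. Since $\mathcal AP_s$ has $L^2$ operator norm at most $1/s$, this term has norm at most $C\log(2+T/h')\sup_s\|\mathcal R_s\|_2$. For the second term, (2.2) gives $\|P_s(\omega*X)\|_2\le C\lambda\sqrt{h/s}\,\|X\|_2$, which we integrate in $s$. This proves (a).

For (c), use (3.2) if $s<h'$. Otherwise bound $1\{s<\tau\}$ by $1\{s-h'<\tau\}$, condition at time $s-h'$, and use Proposition 4.1(b). □

**6. Proof of Theorem 1.2(b).** Tightness in the Skorokhod topology implies that
$$\sup_{t\le T_N}\big||X_t|-|X_0|\big|\to0\text{ in probability whenever }T_N\to0.\tag{6.1}$$
In each step we pass to a subsequence on which the claim fails, and choose initial states violating (6.1). These can be supplemented at the other values of $N$ so that (1.1) holds. In Steps 2–4 we take $K=2$, and $\tau=T\wedge\tau_K$ unless stated otherwise. In those steps Proposition 4.2 shows that the last two terms of (4.2) tend to zero.

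We use the following spread-out states. Let $X_0^{[A]}$ have its 1's at the points of $\lfloor\sqrt{L/A}\rfloor\mathbb Z^2/\sqrt N$ in the unit square. This sequence is regular, and it converges to $A$ times Lebesgue measure on the square. In the logarithmic regime, (2.2) gives $P_rX_0^{[A]}\le A+o(1)$ for $r\ge h'$.

*Step 1: $\alpha^N\to(1,1)$.* Suppose $\bar\varepsilon=|\varepsilon_0|+|\varepsilon_1|\ge c$. In unscaled time, the number of 1's has drift
$$J(\xi)=\sum_x[\varepsilon_0(1-\xi)f_1^2-\varepsilon_1\xi f_0^2].$$
Under product measure with density $y$, a summand has mean $y(1-y)[\varepsilon_0H(y)-\varepsilon_1H(1-y)]$, where $H(y)=y+(1-y)\sum p(x)^2$. The resulting linear forms in $(\varepsilon_0,\varepsilon_1)$ for $y=1/3$ and $y=2/3$ are independent. So a centered square of $n\sim N/L$ sites carries a configuration $\xi_0$ with $|J(\xi_0)|\ge c\bar\varepsilon n$. Along a further subsequence, these states converge to a multiple of $\delta_0$.

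For $\delta\le1$, the expected number of flips by time $\delta/\bar\varepsilon$ is at most $C\delta n$. Each flip changes $J$ by at most $C\bar\varepsilon$. The number of 1's therefore changes by $\delta J(\xi_0)/\bar\varepsilon$, up to an error of mean absolute value at most $C(\delta^2n+\sqrt n)$. For small $\delta$ this contradicts (6.1).

*Step 2: $\Lambda=O(L)$.* Suppose $\Lambda/L\to\infty$, and put $f(u)=(1-u)(a+bu)$. For one of $y=1/4$ and $y=1/9$ we have $|f(y)|\ge c\Lambda$. Let $S$ be a centered square of area $1/(yL)$, and put the 1's at the points of $y^{-1/2}\mathbb Z^2/\sqrt N$ in $S$. Then $X_0^N\to\delta_0$.

Take $T=\delta/\Lambda$ with $\delta$ small. Since $T+h=o(1/L)$, (2.2) gives $\|P_{t+h}X_0-yL1_S\|_2^2=o(L)$, uniformly in $t\le T$. Next, $T/h'\le C\ell^{103}$ and $\lambda\sqrt{hT}\le C\ell^{-13}$. So (4.4) and Proposition 4.2 give $E\|P_h(Z_t+R_t)\|_2^2=o(L)$. Proposition 4.1 gives $\|V_t\|_2\le C\delta\sqrt L$. By (4.1) and Cauchy–Schwarz,
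$$E\Big[1\{t<\tau\}L\int_S|u_t-y|dx\Big]\le C\delta+o(1).$$
Since $\|\mathcal E\|_1=o(\Lambda)$, we have for $t<\tau$
$$\big|(D_t,1)-f(y)|X_t|\big|\le C\Lambda\Big(L\int u_t|u_t-y|dx+o(1)\Big)\le C\Lambda\Big(L\int_S|u_t-y|dx+\big||X_t|-1\big|+o(1)\Big).$$
By (4.2) and (6.1), the mass changes by $\delta f(y)/\Lambda$, up to $o_P(1)$ and an error of mean at most $C\delta^2$. For small $\delta$ this contradicts (6.1).

*Step 3: $\Lambda\log L/L\to0$.* Suppose $cL/\log L\le\Lambda\le CL$. There are two cases.

First let $|a|\ge L^{3/4}$. Start from $X_0^{[1]}$ and take $T=1/(2|a|)$. Stop also when $\int_0^t\|\rho_s\|_2^2ds$ reaches $L^{-1/2}$, and put $I=\|\rho\|_{2,\tau}^2$. The part $a\rho$ of $D$ contributes at most $|a|T\sqrt I=\frac12\sqrt I$ to $\|P_hV\|_{2,\tau}$. Applying (4.3) and (4.5) to the rest gives
$$\tfrac12\sqrt I\le C\sqrt T+W+C\sqrt{\log L}\,(T+L^{-1/2}).$$
So $I=O_P(L^{-3/4}\log L)$, and $P(\tau=T)\to1$. By (4.2), (4.3) and (6.1), the mass changes by $\pm\frac12+o_P(1)$, a contradiction.

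Now let $|a|<L^{3/4}$, so that $|b|\ge cL/\log L$. Use the initial state of Step 2 with $y=1/4$, and take $T=L^{-4/5}$. We have
$$D_t=(b/L)\rho_t^2(1-u_t)+[a\rho_t(1-u_t)+\mathcal E(X_t)],\qquad t<\tau,$$
and the bracket has $L^1$ norm $O(L^{3/4})=o(1/T)$. The first term has a fixed sign. Hence (4.2) and (6.1) imply that, in probability,
$$\frac{|b|}L\int_0^\tau\!\!\int\rho_t^2(1-u_t)\,dx\,dt\to0,\qquad\int_0^\tau\|D_t\|_1dt\to0.\tag{6.2}$$
Put $\bar v_t=P_{t+h}X_0$. Lemma 4.3 now gives $\|\rho-\bar v\|_{2,\tau}^2=o_P(\log L)$.

For $t\ge1/L$, half of the mass of $\bar v_t$ lies in a disc of area $Ct$. So $\|\bar v_t\|_2^2\ge c/t$ there, and $\int_0^T\|\bar v_t\|_2^2dt\ge c\log L$. Also $\bar v\le L/3$. Considering whether or not $|\rho-\bar v|\le\bar v/2$ shows that
$$\rho^2(1-u)\ge\bar v^2/8-(\rho-\bar v)^2/2.$$
Thus the first expression in (6.2) is at least $c|b|\log L/L\ge c'>0$ with probability tending to one, a contradiction.

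*Step 4: $a$ is bounded.* If $|a|\to\infty$, start from $X_0^{[1]}$, take $T=1/|a|$, and use the stopping time of Lemma 4.5. That lemma, (4.2) and (6.1) show that the mass changes by $\pm1+o_P(1)$, a contradiction.

By Lemma 3.1, Steps 3 and 4 say that $g_N\log L\to0$ and that $\theta_N$ is bounded. □

**7. Proof of Theorem 1.3—Part I.** In this section we renormalize the square of the martingale term in (4.1). Assume that $\Lambda=O(L)$, that $\theta_N$ is bounded, that $T$ is fixed, and that for some $\eta\in(0,1/2]$,
$$|X_0|\le K/2,\qquad\|P_rX_0\|_2^2\le K^2r^{\eta-1}\quad(h'\le r\le1).\tag{7.1}$$
Constants may now also depend on $\eta$ and on the bound for $\theta_N$. A regular sequence satisfies (7.1) for all large $K$. Indeed, splitting at distance $r^{1/4}$ in (2.1) gives $\|P_{2r}X_0\|_\infty\le C(r^{\eta_0/4-1}+r^{-1/2})$, and $\|P_rX_0\|_2^2\le|X_0|\,\|P_{2r}X_0\|_\infty$.

Choose $\nu\in(1,4/3)$ and $\kappa\in(0,1/10)$ with
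$$\nu(1-\eta+\kappa)<1,\qquad3\kappa<1-1/\nu.$$
For $k$ in the torus $[-\pi\sqrt N,\pi\sqrt N]^2$, put $e_k(x)=e^{ik\cdot x}$, $\hat f(k)=(f,e_k)$ and $\langle k\rangle=1+|k|$. Then $\hat p_t=e^{-t\psi}$ with $\psi(k)\asymp|k|^2$. Define
$$\|f\|_{(s)}^2=\int\langle k\rangle^{2s}|\hat f(k)|^2dk,\qquad\|f\|_*^2=|\hat f(0)|^2+\|f\|^2_{(-1-2\kappa)}.$$
We have $\|f\|_*\le C\sup_k\langle k\rangle^{-\kappa}|\hat f(k)|\le C\|f\|_1$, and $|(f,\phi)|\le C_\phi\|f\|_*$ for $\phi\in\mathcal D$. Cauchy–Schwarz in the convolution of Fourier transforms gives
$$\|zv\|_*\le C\|z\|_{(-\kappa)}\|v\|_{(\kappa)}.\tag{7.2}$$
For a time-dependent $f$ write $[f]=(\int_0^T\|f_t\|_*^\nu dt)^{1/\nu}$.

Let $\tau$ be the minimum of $T\wedge\tau_K$ and the time at which $\int_0^t\|D(X_s)-\theta_N\rho_s\|_*^\nu ds$ reaches $K^\nu$. Then $[D]\le CK$. Since $\|P_tf\|_{(\kappa)}\le Ct^{-(1+3\kappa)/2}\|f\|_*$, Young's inequality gives
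$$\Big(\int_0^T\|V_t\|_{(\kappa)}^{2\nu}dt\Big)^{1/2\nu}\le C[D]\le CK.\tag{7.3}$$
For $t\le\tau$ we have $\rho_t=z_t+v_t$, where
$$z_t=P_hZ_t,\qquad v_t=P_{t+h}X_0+P_hV_t+P_hR_t.$$
Use (7.1), (7.3), Proposition 4.2(a) and $\|P_rf\|_{(\kappa)}\le Cr^{-\kappa/2}\|P_{r/2}f\|_2$ to get
$$\Big(\int_0^T\|v_t\|_{(\kappa)}^{2\nu}dt\Big)^{1/2\nu}\preceq K.\tag{7.4}$$
In the same way, with Lemma 4.3,
$$E\|P_{h'}X\|_{2,\tau}^2\le CK^2\log L.\tag{7.5}$$

**Proposition 7.1.** *Uniformly in $t\le T$, $\|z_t\|_{(-\kappa)}\preceq\sqrt K$ and $\|z_t\|_2\preceq\sqrt{K\log L}$. Moreover,*
$$E\int_0^T\|z_t\|_4^4dt\le CK^2\log^3L,\qquad E\int_0^\tau\|z_t^2-\beta G\rho_t\|_*^2dt\le CK^2.$$

*Proof.* Fix $t$. For $1\le j\le t/h+1$ let $I_j=[t-jh,t-(j-1)h]\cap[0,\tau]$ and $c_j=\int_{I_j}c(X_s)ds$. Put
$$\Xi=1+h^{-1}\sup_s(|(\mathcal C_s,1)|+\|\mathcal C_s\|_2).$$
Then $\Xi\preceq1$, and Proposition 4.1(b) gives
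$$\|c_j\|_1\le CK\Xi h,\qquad\|P_{jh}c_j\|_2\le C\int_{I_j}(\|P_{jh}Z_s\|_2+\|v_s\|_2)ds+CK\Xi h.\tag{7.6}$$

*Step 1: Sobolev norms.* The martingale with terminal value $\hat Z_t(k)$ has square function at most
$$\sum_je^{-2(j-1)h\psi(k)}\|c_j\|_1\le CK\Xi(h+\langle k\rangle^{-2}).$$
Its jumps are at most $L/N$, so $|\hat Z_t(k)|^2\preceq K(h+\langle k\rangle^{-2})$ by Burkholder's inequality. Minkowski's inequality gives $\|z_t\|_{(-\kappa)}^2\preceq K$ and
$$\|P_rZ_t\|_2^2\preceq K\log(2+1/r),\qquad r\ge h.\tag{7.7}$$

*Step 2: $L^4$ norms.* Write $r=h+t-s$. Then $Y_s=P_rZ_s$, $s\le t$, is a martingale with $Y_t=z_t$. Put $\Psi_j=\sup_{s\le t-(j-1)h}\|Y_s\|_4$.

Let $w_r(x)=r^{-1}(1+|x|^2/r)^{-2}$. By (2.1), $p_r^2\le Cw_{ih}/(ih)$ for $s\in I_i$. Also $\|w_r\|_1\le C$. Finally $w_r\le Cw_r*p_r$, because $p_r$ puts half of its mass within distance $C\sqrt r$ of the origin. So the square function of $Y(x)$ accumulated on $I_i$ has $L^2(dx)$ norm at most $C\|P_{ih}c_i\|_2/(ih)$.

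The fourth powers of the jumps have total expected integral at most $CK(L/N)^2h^{-3}\le1$. Burkholder's inequality, applied at each $x$, gives
$$E\Psi_j^4\le CE\Big(\sum_{i\ge j}\frac{\|P_{ih}c_i\|_2}{ih}\Big)^2+C.$$
Insert (7.6) and (7.7), and apply Hölder's inequality and (7.4) to the term containing $v$. We obtain
$$(E\Psi_j^4)^{1/2}\le CK(jh)^{-1/(2\nu)}.\tag{7.8}$$
For $j=1$ the same estimates give
$$E\|z_t\|_4^4\le CE\Big(\int_0^t\frac{\|v_s\|_2}{r}ds\Big)^2+CK^2\log^3L.$$
Young's inequality and (7.4) now prove the $L^4$ bound.

*Step 3: Itô's formula.* Applying it to $Y_s(x)^2$ gives
$$\widehat{z_t^2}(k)=2\int_0^{t\wedge\tau}(dM_s,P_r(e_kY_{s-}))+\int_0^{t\wedge\tau}\widehat{p_r^2}(k)\,\widehat{c(X_s)}(k)\,ds+M'.$$
Here $M'$ is the compensated sum of squared jumps, and $E|M'|^2\le CK(L/N)^2h^{-2}\le1$.

Since $\|P_rf\|_\infty\le Cr^{-1/4}\|f\|_4$, (7.6) and (7.8) bound the second moment of the stochastic integral by
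$$C\sum_j(jh)^{-1/2}E[\Psi_j^2\|c_j\|_1]\le CK^2\sum_jh\,(jh)^{-1/2-1/(2\nu)}\le CK^2.$$
The last step uses $\nu>1$.

Next, $|\widehat{p_r^2}(k)-p_{2r}(0)|\le Cr^{-1}\min(1,|k|\sqrt r)$. By (7.6), replacing $\widehat{p_r^2}(k)$ by $p_{2r}(0)$ costs at most $CK\Xi\log(2\langle k\rangle)$. The weight $p_{2r}(0)$ is monotone in $s$ and at most $C/h$. So by integration by parts, replacing $c$ by $\bar c$ then costs at most $C\Xi$ in $\|\cdot\|_*$.

Now use Proposition 4.1(b) to replace $\bar c(X_s)$ by $\beta P_{h'}X_s$. The error at time $s$ has $L^1$ norm at most $C(K\log L/L+y_s)$, where $y_s=\|P_{h'}X_s\|_2^2/L\le K$. By (7.5), $E\int_0^\tau y_s^2ds\le CK^3\log L/L$. The weight has integral $O(\log L)$, so by Young's inequality this error contributes $o(1)$ in $L^2(dt\,dP)$. We have shown that
$$E\int_0^\tau\Big\|z_t^2-\beta\int_0^tp_{2r}(0)P_{h'}X_s\,ds\Big\|_*^2dt\le CK^2.\tag{7.9}$$

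*Step 4: Freezing $X$.* For $s<t<\tau$, (4.1) gives
$$\rho_t-P_{h'}X_s=(P_r-P_{h'})X_s+\int_s^tP_{h+t-s'}(dM_{s'}+D_{s'}ds')+(P_hR_t-P_rR_s).$$
We bound each term in $\|\cdot\|_*$.

- The first is at most $CKr^{\kappa/2}$, since $1-e^{-r\psi}\le C(r|k|^2)^{\kappa/2}$.
- The stochastic integral, stopped at $\tau$, has second moment at most $CKr$, by Proposition 4.2(c).
- The integral of $D$ is at most $CKr^{1-1/\nu}$, since $[D]\le CK$.
- The last term is $\preceq L^{-12}$.

Integrating against $p_{2r}(0)ds\le Cds/r$, we may replace $P_{h'}X_s$ by $\rho_t$ in (7.9). Finally, $|\int_0^tp_{2r}(0)ds-G|\le C|\log(t+h)|$, which is bounded in $L^2[0,T]$, and $\|\rho_t\|_*\le CK$. □

**8. Proof of Theorem 1.3—Part II.** We keep the setting of Section 7, and put $F_t=1\{t<\tau\}(D_t-\theta_N\rho_t)$. Proposition 4.1(a) and the first equality in (3.3) give the cancellation on which the theorem rests: for $t<\tau$,
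$$F_t=\frac{b-a}L(\rho_t^2-\beta G\rho_t)-\frac b{L^2}\rho_t^3+O(\Lambda/L)\rho_t+\mathcal E(X_t).$$
Write $\rho^2=v^2+2zv+z^2$. Since $\rho\le L$, we have $\rho^3/L\le8|z|^3/L+8\min(v^2,|v|^3/L)$. Hence, for $t<\tau$,
$$\Big\|F_t-\frac{b-a}Lv_t^2\Big\|_*\le C\frac\Lambda L\Big(U_t+\int\min(v_t^2,|v_t|^3/L)dx\Big),\tag{8.1}$$
where, by (7.2),
$$U=K+\|z\|_{(-\kappa)}\|v\|_{(\kappa)}+\|z^2-\beta G\rho\|_*+\frac{\|z\|_2\|z\|_4^2}L+\frac{\log^2L}L(\|z\|_2^2+\|v\|_2^2).$$
Proposition 7.1, (7.4) and Hölder's inequality yield
$$E\Big(\int_0^\tau U_t^\nu dt\Big)^{1/\nu}\le CK^{3/2},\qquad E[F]\le CK^2\Lambda/L.\tag{8.2}$$

*Proof of Theorem 1.3(a).* Here $\Lambda/L\to0$ by Lemma 3.1, so $[F]\to0$ in probability. Since $[F]=K$ on $\{\tau<T\wedge\tau_K\}$, the probability of this event tends to zero. Together with (7.5), this verifies the hypotheses of Proposition 4.4. □

*Proof of Theorem 1.3(b).* Suppose such $\gamma',\theta'$ exist. Let $\delta$ be small, $K$ large and $s=\delta/K$. Keep the parameters $\alpha^N$, but rescale the process by $sN$ in place of $N$. All notation now refers to this new scale.

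Regularity is preserved by the change of scale. By Brownian scaling, from any regular sequence the process converges to super-Brownian motion with branching rate $\gamma'$ and drift $s\theta'$. Proposition 2.1(a) and Lemma 3.1 show that for large $N$,
$$|\theta_{sN}|\le Cs\log(1/s),\qquad\Lambda/L\le Cs,\qquad(b-a)/L\to2\gamma_3gs.$$
So the constants in (8.1) and (8.2) do not depend on $\delta$ or $K$.

Start from $X_0^{[K/4]}$, which satisfies (7.1) with $\eta=1/2$, and take $T=1$. Below, $o(\cdot)$ refers to letting $N\to\infty$ and then $K\to\infty$, with $\delta$ fixed. The limiting total mass is a Feller diffusion started at $K/4$, whose drift coefficient $s\theta'$ tends to zero. Hence
$$\sup_{t\le1}\big||X_t|-|X_0|\big|=o_P(K).\tag{8.3}$$
By (8.2), $E[F]\le C\delta K$. Therefore $P(\tau<1)\le C\delta+o(1)$ and $E[D]\le C\delta K+o(K)$.

Put $\bar v_t=P_{t+h}X_0$. Then $\bar v\le K$ and $cK^2\le\int_0^1\|\bar v_t\|_2^2dt\le K^2$. By (7.3) and Proposition 4.2(a), both $E\|v-\bar v\|_{2,\tau}^2$ and $KE\|v-\bar v\|_{2,\tau}$ are at most $C\delta K^2+o(K^2)$. Also
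$$\min(v^2,|v|^3/L)\le4(v-\bar v)^2+8\bar v^3/L,$$
and the integral of the last term tends to zero with $N$.

Insert these bounds and (8.1) into (4.2), and use $EM_\tau(1)^2\le CK$. On $\{\tau=1\}$,
$$|X_1|-|X_0|=2\gamma_3gs\int_0^1\|\bar v_t\|_2^2dt,$$
up to an error of mean absolute value at most
$$Cs(\delta K^2+K^{3/2})+o(K)=C\delta^2K+o(K).$$
The main term has absolute value at least $c|g|\delta K$. For small fixed $\delta$, the mass therefore changes by at least $c|g|\delta K/2$ with probability at least $1/2$. This contradicts (8.3). □
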